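# Gaussian density bounds for SPDEs with additive noise, from one Gaussian coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nualart and Quer-Sardanyons used Malliavin calculus to prove two-sided Gaussian bounds for the densities of stochastic heat and wave equations with additive noise. We give one elementary proof of all three of their theorems. After freezing all but one Gaussian coordinate of the noise, the solution at a point is an increasing bi-Lipschitz function of a standard normal variable. A change of variable on the line and Jensen's inequality then give the bounds. The proof needs only a Lipschitz drift, and it removes the small-time restriction for the wave equation.

## 1. Setting and results

Fix $T>0$, $\sigma>0$ and a function $b:\mathbb R\to\mathbb R$ with Lipschitz constant at most $L$, where $L>0$. We consider the three equations of [1] on $[0,T]\times O$.

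- **(D)** $\partial_tu=\partial_x^2u+b(u)+\sigma\dot W$ on $O=(0,1)$, with Dirichlet boundary conditions and space-time white noise.
- **(H)** $\partial_tu=\Delta u+b(u)+\sigma\dot W$ on $O=\mathbb R^d$, $d\ge1$.
- **(W)** $\partial_t^2u=\Delta u+b(u)+\sigma\dot W$ on $O=\mathbb R^d$, $d\le3$.

The initial data are deterministic, bounded and measurable. In (W), the initial position is also $C^1$ with bounded gradient. In (H) and (W), the Gaussian noise is white in time and homogeneous in space:
$$
E\,W(\phi)^2=\int\!\!\int|\hat\phi(r,k)|^2\,\mu(dk)\,dr,
\qquad 0<\int\frac{\mu(dk)}{1+|k|^2}<\infty .
$$
Here $\hat\phi(r,k)=\int e^{-ik\cdot y}\phi(r,y)\,dy$.

In each case the fundamental solution $\Gamma_r(y,dy')$ is a nonnegative measure of mass at most $M:=\max(1,T)$ for $r\le T$. Put
$$
(Kg)(s,y)=\int_0^s\!\!\int_O g(r,y')\,\Gamma_{s-r}(y,dy')\,dr,
\qquad
Z(s,y)=\sigma\int_0^s\!\!\int_O\Gamma_{s-r}(y,y')\,W(dr,dy').
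$$
The field $Z$ is centered Gaussian, and its variance $v(s,y)=E\,Z(s,y)^2$ is nondecreasing in $s$. The mild solution satisfies, almost surely at each point,
$$
u=a+Z+Kb(u), \tag{1}
$$
where $a$ is the bounded deterministic contribution of the initial data. As in [1], we take as given the standard fact that (1) has a unique solution with $\sup_{s,y}E\,u(s,y)^2<\infty$ (see [8, 9]). We use jointly measurable versions of $u$ and $Z$.

**Theorem 1.** Let $t\in(0,T]$ and $x\in O$. Write $F=u(t,x)$, $m=EF$ and $v=v(t,x)$. Then $F$ has a density $p$, and for almost every $z$,
$$
\frac{c}{\sqrt v}\exp\Big(-\frac{(z-m)^2}{c\,v}\Big)\le p(z)\le\frac1{c\sqrt v}\exp\Big(-\frac{c\,(z-m)^2}{v}\Big). \tag{2}
$$
The constant $c\in(0,1)$ depends only on $L$ and $T$ in cases (H) and (W), and only on $L$, $T$ and $x$ in case (D).

**Corollary 2.** In cases (H) and (W), assume that $\int(1+|k|^2)^{-\eta}\mu(dk)<\infty$ for some $\eta\in(0,1)$. Set
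$$
(\gamma_1,\gamma_2)=
\begin{cases}
(1/2,\ 1/2)&\text{in case (D)},\\
(1,\ 1-\eta)&\text{in case (H)},\\
(3,\ 3-2\eta)&\text{in case (W)}.
\end{cases}
$$
Then, for all $t\in(0,T]$, $x\in O$ and almost every $z$,
$$
\frac{E|F-m|}{C_2t^{\gamma_2}}\exp\Big(-\frac{(z-m)^2}{C_1t^{\gamma_1}}\Big)\le p(z)\le\frac{E|F-m|}{C_1t^{\gamma_1}}\exp\Big(-\frac{(z-m)^2}{C_2t^{\gamma_2}}\Big). \tag{3}
$$
For a given noise, the positive constants $C_1,C_2$ depend only on $\sigma,L,T$, together with $x$ in case (D) and $\eta$ in cases (H) and (W).

Corollary 2 contains the three main results of [1], namely Theorems 3.1, 4.4 and 5.3.

## 2. Earlier work and what is new

Nualart and Quer-Sardanyons [1] proved (3) for $b\in C^1$ with bounded derivative. They also required $b'$ to be Lipschitz in (H) and (W), $\eta<3/4$ in (H), and $T$ small in (W). Their proof rests on the Nourdin–Viens formula [2], which expresses $p$ through $E[\langle DF,-D\mathcal L^{-1}F\rangle\mid F]$. Here $D$ is the Malliavin derivative and $\mathcal L$ is the Ornstein–Uhlenbeck generator. They estimate this quantity separately for each equation.

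The simplest earlier proof that I know is in their sequel [3]. It uses the same machinery and obtains bounds at the sharp scale $v$. It treats only small times and spatially homogeneous equations, so it covers neither (D) nor (H) on an arbitrary time interval.

Other results allow multiplicative noise and arbitrary times, but they require more regular coefficients and higher Malliavin derivatives. Kohatsu-Higa [4] proved a lower bound for the heat equation on an interval, and Dalang and E. Nualart [5] applied his method to the reduced one-dimensional wave equation. E. Nualart and Quer-Sardanyons [6] proved two-sided bounds for the heat equation on $\mathbb R^d$ with smooth bounded coefficients. Quer-Sardanyons [7] proved an upper bound, with bounded $C^2$ coefficients, for a class that includes the wave equation in dimension $d\le3$. He noted that the corresponding lower bound seemed to be open.

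**The new proof.** One argument treats all three equations. Its tools are the contraction principle, the independence of uncorrelated jointly Gaussian variables, a one-dimensional change of variable, and Jensen's inequality. It does not use Malliavin differentiability, the Ornstein–Uhlenbeck semigroup, the Nourdin–Viens formula, a comparison principle, or a concentration theorem.

**The stronger statement.** The proof gives the sharp scale $v$ for every $T$ and every Lipschitz drift. In particular, it removes the restrictions on $b'$, $\eta$ and $T$ in [1]. To my knowledge, the two-sided bound for (W) at all times is new in this generality. We make no claim about multiplicative noise.

**Borrowed ideas.** Conditioning a Gaussian measure on parallel lines is the fibering method of Davydov and Lifshits [10]. Using only the noise in a short final time interval is a standard device in proofs of nondegeneracy, and it appears in [1]. The norm in Step 1 below is a variant of Bielecki's weighted norm [11].

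## 3. The variance of the linear equation

We first record a computation that does not involve $b$.

**Lemma 3.** Fix $x\in O$, and let $0<s\le T$.

(i) We have $v(s,x)>0$, and
$$
v(s,y)\le\beta^2\varepsilon^{-3}\,v(\varepsilon s,x)\qquad(y\in O,\ 0<\varepsilon\le1). \tag{4}
$$
The constant $\beta\ge1$ is absolute in cases (H) and (W). It depends only on $T$ and $x$ in case (D).

(ii) Under the hypotheses of Corollary 2, $c_1s^{\gamma_1}\le v(s,x)\le c_2s^{\gamma_2}$. The constants $c_1,c_2>0$ depend only on the parameters allowed there.

*Proof.* In case (D), the semigroup property and the method of images give
$$
v(s,y)=\sigma^2\int_0^s\Gamma_{2r}(y,y)\,dr=\sigma^2\int_0^s\frac{\theta(r,y)}{\sqrt{8\pi r}}\,dr,
\qquad
\theta(r,y)=\sum_{n\in\mathbb Z}\Big(e^{-\frac{n^2}{2r}}-e^{-\frac{(n+y)^2}{2r}}\Big).
$$
The Dirichlet heat kernel is positive and lies below the free heat kernel, so $0<\theta\le1$. The function $\theta(\cdot,x)$ is continuous and tends to $1$ at $0$, so $\theta_0:=\inf_{0<r\le T}\theta(r,x)>0$. Hence
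$$
v(s,y)\le\sigma^2\sqrt{s/(2\pi)}\le v(s,x)/\theta_0,
$$
which gives both claims.

Put $j=1$ in case (H) and $j=2$ in case (W). The Fourier transforms of the fundamental solutions are $e^{-r|k|^2}$ and $\sin(r|k|)/|k|$. Rescaling time gives $v(s,y)=\sigma^2s^{2j-1}\int\psi_j(s^j|k|^2)\,\mu(dk)$, where
$$
\psi_1(\alpha)=\int_0^1e^{-2\alpha r}\,dr,\qquad
\psi_2(\alpha)=\int_0^1\frac{\sin^2(r\sqrt\alpha)}{\alpha}\,dr,\qquad\psi_2(0)=\tfrac13 .
$$
The function $(1+\alpha)\psi_j(\alpha)$ is positive and continuous on $[0,\infty)$, and it tends to $1/2$ at infinity. Thus $v(s,y)$ lies between two absolute positive multiples of
$$
\sigma^2s^{2j-1}\int\frac{\mu(dk)}{1+s^j|k|^2}.
$$
This integral is finite, positive and nonincreasing in $s$. That proves (i) and the lower bound in (ii). The upper bound in (ii) follows from
$$
1+s^j|k|^2\ge(1+s^j|k|^2)^\eta\ge(s/M)^{j\eta}(1+|k|^2)^\eta. \qquad\square
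$$

## 4. Proof of Theorem 1

Write $o=(t,x)$ and $Q=[0,t]\times O$.

### Step 1. The drift term is a Lipschitz function of $Z$

Define a measure $\nu$ on $Q$ by
$$
\int g\,d\nu=\sum_{n\ge1}(2L)^n(K^ng)(o)\qquad(g\ge0),
$$
and let $\|\cdot\|$ denote the norm of $L^1(\nu)$. Let $0\le\tau\le t$. If $g$ is the indicator of $[t-\tau,t]\times O$, induction gives $(K^ng)(s,y)\le M^n(s-t+\tau)_+^n/n!$. Therefore
$$
\nu\big([t-\tau,t]\times O\big)\le e^{2LM\tau}-1. \tag{5}
$$
In particular, $A:=1+\nu(Q)\le e^{2LMT}$.

Shifting the index in the series that defines $\nu$ gives
$$
(K|g|)(o)+\big\|K|g|\big\|=\frac{\|g\|}{2L}.
$$
So for $g\in L^1(\nu)$, both $Kb(g)\in L^1(\nu)$ and $(Kb(g))(o)\in\mathbb R$ are well defined, and both are $\frac12$-Lipschitz functions of $g$.

By the contraction principle, for each $w\in L^1(\nu)$ the equation $g=a+w+Kb(g)$ has a unique solution $g=Sw$ in $L^1(\nu)$. Subtracting two such equations gives $\|Sw-Sw'\|\le2\|w-w'\|$. Hence the deterministic functional $\Psi(w)=a(o)+(Kb(Sw))(o)$ satisfies
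$$
|\Psi(w)-\Psi(w')|\le\|w-w'\|. \tag{6}
$$

By Fubini's theorem, almost surely $u$ and $Z$ belong to $L^1(\nu)$ and (1) holds $\nu$-almost everywhere. Thus $u=SZ$. Equation (1) at the point $o$ now reads
$$
F=Z(o)+\Psi(Z)\quad\text{a.s.} \tag{7}
$$

### Step 2. The solution increases along one Gaussian coordinate

Choose $\varepsilon\in(0,1]$, depending only on $\beta,L,T$, such that $\beta(e^{2LM\varepsilon T}-1)\le\frac12$. Put
$$
\tau=\varepsilon t,\qquad\kappa=\sqrt{v(\tau,x)},\qquad\rho=\sup_{q\in Q}\sqrt{v(q)}.
$$
By (4) and monotonicity in time,
$$
0<\kappa^2\le v\le\rho^2\le\beta^2\varepsilon^{-3}\kappa^2. \tag{8}
$$

Let $Z'$ be the part of the stochastic integral $Z$ that comes from the noise after time $t-\tau$. Since the noise is white in time, $Z'$ is independent of $Z-Z'$, and $Z'(s,y)$ has variance $v((s-t+\tau)_+,y)$. Define
$$
\xi=Z'(o)/\kappa,\qquad h(q)=E[\xi Z(q)]=E[\xi Z'(q)],\qquad Y=Z-\xi h .
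$$
Then $\xi$ is standard normal and $h(o)=\kappa$. The function $h$ vanishes before time $t-\tau$. Cauchy–Schwarz and (4), used with $\varepsilon=1$, give $|h(s,y)|\le\sqrt{v(\tau,y)}\le\beta\kappa$. By (5) and the choice of $\tau$,
$$
\|h\|\le\kappa/2. \tag{9}
$$

The variables $\xi$ and $Y(q)$, $q\in Q$, are jointly Gaussian, with $E[\xi Y(q)]=0$ and $E\,Y(q)^2\le\rho^2$. So $Y$ is independent of $\xi$. The same holds for $(Y(o),Y)$ as a random element of $\mathbb R\times L^1(\nu)$. Indeed, its $\sigma$-field is generated by $Y(o)$ and the integrals $\int gY\,d\nu$ with $g$ bounded, and these lie in the closed linear span of the $Y(q)$ in $L^2(P)$.

By (7),
$$
F=f(\xi),\qquad\text{where}\quad f(r)=Y(o)+\kappa r+\Psi(Y+rh).
$$
The random function $f$ is independent of $\xi$. By (6) and (9), its last term is $\frac\kappa2$-Lipschitz in $r$. In particular,
$$
\frac\kappa2\le\frac{f(r)-f(r')}{r-r'}\le2\kappa\qquad(r\ne r'). \tag{10}
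$$

### Step 3. Change of variable

Let $X=f(0)$, and let $\varphi$ be the standard normal density. By (10), $f$ is an increasing bi-Lipschitz bijection of $\mathbb R$. Conditionally on $Y$, the variable $F$ therefore has density $\varphi(f^{-1}(z))\,(f^{-1})'(z)$. Also by (10), for almost every $z$,
$$
\frac1{2\kappa}\le(f^{-1})'(z)\le\frac2\kappa,
\qquad
\frac{|z-X|}{2\kappa}\le|f^{-1}(z)|\le\frac{2|z-X|}\kappa .
$$
Integrate the resulting bounds on the conditional density over an arbitrary Borel set, and take expectations. Since $2\le\sqrt{2\pi}\le3$, we find that $F$ has a density $p$ with
$$
\frac1{6\kappa}\,E\,e^{-2(z-X)^2/\kappa^2}\le p(z)\le\frac1\kappa\,E\,e^{-(z-X)^2/(8\kappa^2)}\quad\text{for a.e. }z. \tag{11}
$$

### Step 4. Replacing $X$ by $m$

Put $N=|Y(o)|+\|Y\|$. By (6), $|X-\Psi(0)|\le N$. Since $m=E\Psi(Z)$, we also have $|m-\Psi(0)|\le E\|Z\|\le A\rho$. Hence
$$
(X-m)^2\le2N^2+2A^2\rho^2.
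$$
The variable $N/A$ is the average of $|Y(q)|$ under the probability measure $(\delta_o+\nu)/A$. Each $Y(q)$ is centered Gaussian with variance at most $\rho^2$, so Jensen's inequality gives
$$
E\,e^{N^2/(4A^2\rho^2)}\le\sup_{q\in Q}E\,e^{Y(q)^2/(4\rho^2)}\le\sqrt2 .
$$
With $\lambda^2=8A^2\rho^2$, it follows that
$$
E\,e^{(X-m)^2/\lambda^2}\le e^{1/4}\sqrt2<2,
\qquad\text{and so}\qquad E(X-m)^2\le\lambda^2. \tag{12}
$$

On the left of (11), apply Jensen's inequality and the bound $E(z-X)^2\le2(z-m)^2+2\lambda^2$. On the right, use $8\kappa^2\le\lambda^2$, then $(z-X)^2\ge\frac12(z-m)^2-(X-m)^2$, and then (12). This gives
$$
\frac{e^{-4\lambda^2/\kappa^2}}{6\kappa}\,e^{-4(z-m)^2/\kappa^2}\le p(z)\le\frac2\kappa\,e^{-(z-m)^2/(2\lambda^2)}.
$$
By (8), $\kappa^2\le v\le\lambda^2\le R\kappa^2$, where $R=8e^{4LMT}\beta^2\varepsilon^{-3}$. Thus (2) holds with $c=e^{-4R}/6$, which depends only on $\beta$, $L$ and $T$. $\square$

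## 5. Proof of Corollary 2

Multiply (2) by $|z-m|$ and integrate, using $\int_{\mathbb R}|y|e^{-y^2/\alpha}\,dy=\alpha$. This gives
$$
c^2\sqrt v\le E|F-m|\le c^{-2}\sqrt v .
$$
Therefore, whenever $0<V_1\le c^3v$ and $V_2\ge c^{-3}v$, the bounds (2) imply
$$
\frac{E|F-m|}{V_2}\,e^{-(z-m)^2/V_1}\le p(z)\le\frac{E|F-m|}{V_1}\,e^{-(z-m)^2/V_2}.
$$
By Lemma 3(ii), we may take $V_1=c^3c_1t^{\gamma_1}$ and $V_2=c^{-3}c_2t^{\gamma_2}$. This is (3). $\square$

**Remark.** The method of [1] needs a lower bound for an inner product of two Malliavin derivatives over the whole interval $[0,t]$. The early times are discarded there by a positivity argument, which is available for the heat equation but not for the wave equation. In our proof the early noise is part of $Y$ and is held fixed. It enters (11) only through the center $X$, so no sign information is needed. This is why the small-time restriction disappears.
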